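# Sharp Page transitions at finite Rényi index

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a hot subsystem cools into a bath, its Rényi entropies $S_\alpha$ rise and then fall. Numerical work has indicated that the peak of $S_\infty$ becomes a cusp, and has suggested that a cusp at finite $\alpha$ requires a thermal phase transition. We show that short-range chains, which have no thermal transition, have cusps at finite $\alpha$. For a weakly coupled chain obeying eigenstate thermalization, we obtain every $S_\alpha$ with $\alpha>1$ and the index above which the peak is sharp. Without assuming thermalization, we prove a finite-$\alpha$ cusp for almost every Hamiltonian in an open set of ladders. For charge-conserving two-leg ladders the critical index is exactly $2$. At fixed bath coupling, a noisy spin model keeps the cusp in three or more dimensions. In its one-dimensional counterpart, where diffusion limits the cooling, even $S_\infty$ is smooth.

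## I. Introduction

In Page's model of black hole evaporation, the entropy of the radiation grows and then turns down abruptly [1]. A similar curve appears when a many-body system, prepared in its highest-energy ("ceiling") state, cools into a bath [2–5]. Here it is less clear whether the turn is abrupt. In fermion chains the known singularities are confined to the min-entropy $S_\infty$ and precede the peak [3,4].

Li, Kehrein and Gopalakrishnan [2] studied a chaotic Ising chain with up to twelve sites in the subsystem. They found evidence that the peak of $S_\infty$ sharpens to a cusp, and explained it with a locally thermal ansatz for the density matrix. For finite $\alpha$ the ansatz ties a cusp to a thermal phase transition, so they proposed looking in two dimensions or with long-range forces.

In this work we prove that no thermal transition is needed. A thermal ansatz describes typical energies, whereas $S_\alpha$ with $\alpha>1$ is set by rare ones. If the ceiling state decays slowly enough, the dominant energy jumps from negative to positive temperature, and the entropy has a cusp. We give a criterion for this jump (Theorem 1) and check it for the Ising couplings of Ref. [2]. We then prove the cusp without a thermalization hypothesis (Theorem 2) and at fixed coupling (Theorem 3). Finally, we show that local equilibrium and diffusion do not by themselves produce a cusp (Theorem 4).

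Several ingredients have precedents. Rare regions and atypical energies are known to control Rényi entropies [6], and competing spectral sectors produce transitions as a function of $\alpha$ [7]. Eigenstate thermalization (ETH) has been applied to weak dissipation in Ref. [8], and large deviations to stationary lattice-gas entropies in Ref. [9]. Sharp finite-$\alpha$ Page transitions are known in operator-growth and membrane models [10] and in dissipative all-to-all models [11], where different replica contractions compete. The transition found here is instead a competition between energies.

Section II defines the models. Section III treats Hamiltonian dynamics at weak coupling, and Sec. IV treats fixed coupling. Section V discusses the scope of the results. The longer proofs are in the Supplemental Materials.

## II. Models

The subsystem has $M$ qubits and starts in its ceiling state. For $\alpha\in(1,\infty]$ let $q=\alpha/(\alpha-1)$, so that $S_\alpha=-q\log\|\rho\|_\alpha$. If a set $X$ of basis states has probability $P(X)$, Hölder's inequality gives
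$$\|\rho\|_\alpha\ge P(X)\,|X|^{-1/q}.\tag{1}$$
We write $b_\alpha(u)$ for the Rényi entropy of $(u,1-u)$. A peak is a *cusp* if the curve reaches its maximum with strictly positive slope.

### A. Chaotic chain

Let $H$ have translation-invariant, finite-range interactions and simple spectrum $E_n=Me_n$. Finitely many local operators $Q_a$ couple it to a bath at rate $\gamma$. As $\gamma\to0$ at fixed $\gamma t$, the state stays diagonal in the energy basis, with populations obeying [12]
$$\dot p_n=\gamma\sum_m(W_{nm}p_m-W_{mn}p_n),\qquad W_{nm}=f(E_m-E_n)\sum_a|\langle n|Q_a|m\rangle|^2.\tag{2}$$
We then take $M\to\infty$ at fixed $\tau=\gamma t/M$.

For the chain we use a zero-temperature bath: $f$ is continuous, $0\le f\le1$, and its support is a compact subset of $(0,\infty)$. We make three assumptions.

**(A1)** The thermodynamic entropy density $s(e)$ on $[e_-,e_+]$ is smooth inside the interval, with $s''<0$, and $\beta=s'$ takes every real value. Its maximum is $s(e_0)=\log2$, and $s(e_\pm)=0$. Apart from the last condition, this is standard in one dimension [13].

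**(A2)** Strong ETH holds. That is, uniformly over all eigenstates and locally uniformly in $\lambda$,
$$\sum_nW_{nm}e^{\lambda(E_m-E_n)}=R(e_m,\lambda)+o(1),\qquad \sum_mW_{nm}e^{\lambda(E_m-E_n)}=\tilde R(e_n,\lambda)+o(1),$$
with $R,\tilde R$ continuous on $[e_-,e_+]\times\mathbb R$. Both sums are diagonal matrix elements of quasi-local operators.

**(A3)** The emission rate $r(e)=R(e,0)$ is positive for $e>e_-$.

### B. Ladder

The ladder has $\ell\ge2$ legs, each a ring of $L$ qubits with $L$ an odd prime. Thus $M=\ell L$, and
$$H=\sum_{j=1}^\ell H_j,\qquad H_j=N_j+\sum_x v_{j,x}.$$
Here $N_j$ counts excited qubits on leg $j$. The $v_{j,x}$ are translates of an arbitrary Hermitian operator $v_j$ on a fixed number (at least two) of consecutive sites, with $\|v_j\|\le\epsilon$. No internal symmetry is imposed.

The bath resets one rung to $|0\cdots0\rangle$, so $Q_a=|0\cdots0\rangle\langle a|$ and $f\equiv1$. This is the $\gamma\to0$ limit of the type of Lindbladian used in Ref. [2]. The legs interact only through the bath.

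### C. Noisy spins

To treat fixed $\gamma$, we replace the bulk dynamics by swaps of neighboring qubits at unit rate. The state is then the law of the symmetric exclusion process, started from the full configuration. The conserved particle number $N$ plays the role of energy. Here $S_\alpha$ is the entanglement with the whole environment, including the source of noise.

## III. Entanglement dynamics

### A. Criterion for a sharp peak

For the chain, define $\lambda(e,z)$ by $R(e,\lambda)=r(e)+z$. With $r_*(e)=\min_{[e,e_+]}r$, set
$$\Lambda(e,z)=\int_e^{e_+}\lambda(e',z)\,de',\qquad I_\tau(e)=\sup_{z>-r_*(e)}[\Lambda(e,z)-z\tau].$$
The function $I_\tau(e)$ is the cost of having energy density $e$ at time $\tau$. For $e<e_+$ it vanishes at the typical time
$$\bar\tau(e)=\int_e^{e_+}\frac{de'}{\mathcal P(e')},$$
where $\mathcal P(e)=\partial_\lambda R(e,0)$ is the emitted power. The typical history reaches infinite temperature at $\tau_1=\bar\tau(e_0)$. Define
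$$q_c=\sup_{e\ne e_0}\frac{\log2-s(e)}{I_{\tau_1}(e)}.\tag{3}$$

**Theorem 1.** *Under (A1)–(A3), for every $\alpha\in(1,\infty]$ and $\tau>0$,*
$$S_\alpha/M\to s_\alpha(\tau)=\inf_e\,[s(e)+qI_\tau(e)].\tag{4}$$

*(i) If $q<q_c$, the peak lies below $\log2$ and is a cusp with nonzero slope on both sides. At the peak, the minimizing energy jumps across $e_0$.*

*(ii) If $q>q_c$, the peak is smooth: $s_\alpha(\tau)=\log2-O((\tau-\tau_1)^2)$.*

The proof is in Sec. S1. When $q_c>1$, the critical index is $\alpha_c=q_c/(q_c-1)$. When $q_c<1$, even the min-entropy has a smooth peak; Sec. S1 gives an example. A cusp confined to $\alpha=\infty$ therefore requires the borderline value $q_c=1$.

Taking $e=e_+$ in Eq. (3) gives a simple sufficient condition for a cusp:
$$q\,r(e_+)\,\tau_1<\log2.\tag{5}$$
In words, the ceiling state must survive until $\tau_1$ with a probability exponentially larger than $2^{-M/q}$.

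### B. The mixed-field Ising chain

Take $H=\sum_i(gX_i+hZ_i+JZ_iZ_{i+1})$ with $g=0.905$, $h=0.809$ and $J=1$, as in Ref. [2]. We close the chain into a ring and lift degeneracies by a perturbation of vanishing norm. Also as in Ref. [2], $Q_a=|0\rangle\langle a|$ resets two adjacent sites to the ground state $|0\rangle$ of their two-site Hamiltonian. Let $f=1$ on $[\delta,1/\delta]$.

**Corollary.** *For small $\delta$, under (A1)–(A3), the peak of $S_\alpha$ is a cusp for every $\alpha\ge6$.*

*Proof.* Since $\sum_aQ_a^\dagger Q_a=1$, we have $r(e_+)\le1$. Let $E_0$ be the two-site energy of $|0\rangle$ and $m=\langle0|Z_i|0\rangle$. In a Gibbs state of energy density $e$, an unfiltered reset removes on average the energy
$$2e+J\langle Z_iZ_{i+1}\rangle-E_0-2Jm\langle Z_i\rangle .$$

For $\beta\le0$, the matrix $e^{-\beta H}$ has nonnegative entries in the $X$ basis. Both thermal averages are therefore nonnegative. The energy $E_0$ is even and concave in $h$, so $m\le0$ and $E_0\le-\sqrt{J^2+4g^2}$.

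The filter obeys $\omega f(\omega)\ge\omega-\delta-\delta\omega^2$, and the second moment of $\omega$ is at most $\sum_a\|[H,Q_a]\|^2$. Hence $\mathcal P(e)\ge2e+\sqrt{J^2+4g^2}-O(\delta)$ for $e\ge e_0=0$. Using $e_+\le J+\sqrt{g^2+h^2}$,
$$\tau_1\le\tfrac12\log\left(1+\frac{2(J+\sqrt{g^2+h^2})}{\sqrt{J^2+4g^2}}\right)+O(\delta)<0.573+O(\delta).$$
Since $\frac56\log2>0.577$, Eq. (5) holds for $q\le6/5$. ∎

### C. Exact threshold for generic ladders

For the ladder no thermalization hypothesis is needed. Let $\nu=\ell/(\ell-1)$ and define
$$\mathcal S_\alpha(\tau)=\min_{x\ge0}\,[b_\alpha(e^{-x})+qK(x,\tau)],\qquad K=\tau-x+\frac{x^\nu}{\nu(\ell\tau)^{\nu-1}}.\tag{6}$$
For two legs, $K=(x-2\tau)^2/4\tau$. The thermal ansatz amounts to fixing $x=\ell\tau$, where $K=0$.

**Theorem 2.** *The following hold for Lebesgue-almost every choice of the $v_j$.*

*(a) As $L\to\infty$ and $\epsilon\to0$, $S_\alpha/M\to\mathcal S_\alpha(\tau)$. For almost all charge-conserving $v_j$, of any strength, the same limit holds as $L\to\infty$ from the fully excited state.*

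*(b) For $\alpha<\nu$, the peak of $\mathcal S_\alpha$ is differentiable. For $\alpha\ge\nu$, $\mathcal S_\alpha=q\tau$ up to a time $\tau_P$ and decreases afterwards, so the peak is a cusp.*

*(c) Fix $\alpha>\nu$ and $T>\tau_P$. There are $\epsilon_0,c>0$, independent of $L$, such that the cusp persists for $\epsilon\le\epsilon_0$. Precisely, for large $L$ and $\tau\in[\tau_P/2,T]$, $S_\alpha/M$ is within $O(M^{-1}\log M)$ of a function with slope at least $q/2$ before a time near $\tau_P$, and at most $-c$ after it.*

Parts (a) and (c) are proved in Sec. S2.

*Proof of (b).* Put $\phi(x)=\alpha^{-1}\log[1+(e^x-1)^\alpha]$, so that $b_\alpha(e^{-x})=q[x-\phi(x)]$. Then Eq. (6) asks us to maximize $\phi(x)-x^\nu/[\nu(\ell\tau)^{\nu-1}]$.

The function $G(y)=\log\log_2(1+e^y)$ vanishes at $0$. It is strictly concave, because $1/G'=(1+e^{-y})\log(1+e^y)$ is increasing. Thus $G(\alpha y)\le\alpha G(y)$. With $e^y=e^x-1$ and $\xi=x/\log2$, this reads
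$$\phi(x)\le\frac{\log2}{\alpha}\,\xi^\alpha,\tag{7}$$
with equality only at $\xi=0,1$.

Suppose $\alpha<\nu$. At $\ell\tau=\log2$ the objective is at most $(\xi^\alpha/\alpha-\xi^\nu/\nu)\log2$. Its unique maximizer is therefore $\xi=1$. Hence $\mathcal S_\alpha$ is differentiable at this time, and it takes its largest possible value, $\log2$.

Suppose $\alpha\ge\nu$. The point $x=0$ is optimal exactly when $\tau\le\tau_P$, where
$$(\ell\tau_P)^{\nu-1}=\min_{x>0}\frac{x^\nu}{\nu\phi(x)}.$$
By Eq. (7), this minimum is not attained at $\xi<1$. For $\alpha>\nu$ it is attained only at $\xi>1$, since $\phi/x^\nu$ has logarithmic slope $\alpha-\nu>0$ at $\xi=1$. (For $\alpha=\infty$, $\phi$ vanishes on $\xi\le1$.)

Optimal $x$ are nondecreasing in $\tau$, and nonzero ones satisfy $(x/\ell\tau)^{\nu-1}=\phi'(x)$. It follows that $\xi>1$ after $\tau_P$. There $\phi'>1$, so the slope $q\,\partial_\tau K=q[1-(x/\ell\tau)^\nu]$ is negative. ∎

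For two legs the threshold is $\alpha_c=2$. At leading order, $S_2=2\gamma t$ all the way up to $M\log2$, where it has a corner.

## IV. Hydrodynamic regime

We now turn to the noisy spins. First take a $d$-dimensional torus with $M=L^d$, on which $\ell\ge2$ fixed sites are emptied simultaneously at rate $\gamma$. Let $\Omega$ be the largest effective resistance between two sites.

**Theorem 3.** *Suppose $\gamma L^2\log L=o(M)$, $\ell\gamma\Omega\le\kappa$, and $q<\ell/(1+\kappa)$. Then there are $c>0$ and times $t_P\asymp M/\gamma$ such that, for all $t$,*
$$S_\alpha(t)\le S_\alpha(t_P)-c\gamma\max(t_P-t,0)+o(M).$$

For $d\ge3$, $\Omega$ is bounded [14]. Every $\alpha>\ell/(\ell-1)$ thus has a cusp at small *fixed* $\gamma$, although the energy $N$ has no thermal transition.

In one dimension at fixed coupling, diffusion is the bottleneck and the outcome changes. Take an open chain of odd length. Reset each end site at unit rate to a thermal qubit of density $u_*\in(0,1/2)$, and set $t=\tau M^2$.

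**Theorem 4.** *For every $\alpha\in(1,\infty]$, $S_\alpha/M$ converges to a continuously differentiable function of $\tau>0$. For small $u_*$, this function has its maximum at a finite positive time.*

This chain is locally thermal and diffusive, and its local temperature changes sign. These are the ingredients of the hydrodynamic explanation in Ref. [2]. Its min-entropy nevertheless has no cusp. Theorems 3 and 4 are proved in Secs. S3 and S4.

## V. Discussion

The sharpness of the Page peak is decided by the fluctuations of the emitted energy. At weak coupling, Eq. (3) compares them with the density of states. Apart from a borderline case, a cusp in the min-entropy then extends to finite Rényi index. The cusp can reach $S_2$, which is accessible to randomized measurements.

The results have definite limits. Theorem 1 and its corollary assume strong ETH. Theorem 2 is unconditional, but it uses prime lengths and legs whose energies are separately conserved. Both theorems take $\gamma\to0$ before $M\to\infty$. Theorems 3 and 4 allow fixed coupling, but have noisy bulk dynamics.

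We have not decided whether the deterministic Ising chain of Ref. [2] has a cusp at fixed $\gamma$. Theorem 4 shows that an argument for such a cusp must use more than local equilibrium and diffusion.

## Supplemental Materials

### S1. Proof of Theorem 1

We measure time in units of $1/\gamma$. Each $R(e,\cdot)$ is the Laplace transform of a measure on the support of $f$. Hence $\Lambda(e,\cdot)$ is smooth, and strictly concave for $e<e_+$. Let $I^+$ and $I^-$ be the supremum defining $I$, restricted to $z\le0$ and $z\ge0$ respectively. Then $I=\max(I^+,I^-)$. Define
$$s_{\rm hot}(\tau)=\inf_{e\ge e_0}[s+qI^+_\tau],\qquad s_{\rm cold}(\tau)=\inf_{e\le e_0}[s+qI^-_\tau].$$

**Passage times.** Fix $e_-<e<e_+$, and let $T_e$ be the first time at which $E\le Me$. For $z>-r_*(e)$, the averages $y_m=\mathbb E_me^{-zT_e}$ obey
$$y_m=\frac{\sum_nW_{nm}y_n}{z+\sum_nW_{nm}}\qquad(e_m>e).$$
By (A2), $\exp[-M\int_e^{e_m}\lambda(e',z)de']$ obeys this recursion up to a factor $1+o(1)$. There are only $O(M)$ jumps, so
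$$\mathbb E\,e^{-zT_e}=e^{-M\Lambda(e,z)+o(M)}.$$
Chernoff's bound and the Gärtner–Ellis lower bound [15] then give
$$P(T_e\le\tau M)=e^{-MI^-_\tau(e)+o(M)},\qquad P(T_e>\tau M)=e^{-MI^+_\tau(e)+o(M)}.\tag{S1}$$

One case needs a supplement. If $\tau$ lies beyond the range of $\partial_z\Lambda$, then $I^+_\tau$ continues linearly with slope $r_*(e)$. Every trajectory visits a state with escape rate $r_*(e)+o(1)$. Since its holding time is memoryless,
$$P(T_e>t+\Delta)\ge e^{-(r_*+o(1))\Delta}P(T_e>t),$$
which gives the required lower bound.

Apply Eq. (1) to $\{E\le Me\}$ for $e\le e_0$, to $\{E>Me\}$ for $e\ge e_0$, and to the ceiling state. This gives
$$\limsup S_\alpha/M\le\min(s_{\rm hot},s_{\rm cold}).\tag{S2}$$

**Individual eigenvalues.** Average the second sum in (A2) over a Gibbs state. Its energy density concentrates, so for $e_-<e<e_+$,
$$\tilde R(e,\lambda)=R(e,\lambda+\beta(e)).$$
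Let $s_B\ge s$ agree with $s$ where $\beta\ge-B$, and continue linearly up to $e_+$. By (A1), $s_B(e_+)\to0$ as $B\to\infty$. Fix $e>e_-$ and $z>-r_*(e)$, and put
$$y_n(t)=\exp[zt-M\Lambda(e_n,z)-Ms_B(e_n)]\qquad(e_n\ge e).$$
Since $s_B'\ge\beta$ and $\tilde R$ increases with $\lambda$,
$$\sum_mW_{nm}\frac{y_m}{y_n}=\tilde R\big(e_n,\lambda(e_n,z)-s_B'(e_n)\big)+o(1)\le r(e_n)+z+o(1).$$
Energy only decreases, so Eq. (2) is closed on $\{e_n\ge e\}$. There $y$ is a supersolution, up to an $o(1)$ growth rate. At $t=0$, $p\le e^{Ms_B(e_+)+o(M)}y$. Letting $B\to\infty$ gives
$$p_n(\tau M)\le\exp\{-M[s(e_n)+\Lambda(e_n,z)-z\tau]+o(M)\}.$$

Cover $[e_-+\delta,e_+]$ by finitely many small windows, and choose a nearly optimal $z$ in each. A window near $e$ contains at most about $e^{Ms(e)}$ levels. Its contribution to $\|\rho\|_\alpha$ is therefore at most $e^{-M(s/q+I)}$, up to an arbitrarily small error in the exponent.

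The remaining levels contribute at most their total probability, which is $e^{-MI^-_\tau(e_-+\delta)+o(M)}$. As $\delta\to0$, both $s(e_-+\delta)$ and $I^+_\tau(e_-+\delta)\le r(e_-+\delta)\tau$ vanish, the latter because the ground state cannot emit. Thus
$$\liminf S_\alpha/M\ge\inf(s+qI)\ge\min(s_{\rm hot},s_{\rm cold}).$$
With Eq. (S2), this proves Eq. (4) and $s_\alpha=\min(s_{\rm hot},s_{\rm cold})$.

**Case $q<q_c$.** Extend $I^-$ to $e_-$ by its monotone limit. The functions $I^\pm$ are jointly lower semicontinuous, and convex in $\tau$. Hence both branches are continuous and their infima are attained.

The hot branch is positive and increases from $0$. The cold branch decreases to $0$. They cross at some $\tau_P$, which maximizes $s_\alpha$.

Let $\bar e(\tau)$ be the typical energy, the inverse of $\bar\tau$. For $\tau\ne\tau_1$ we have $s_\alpha\le s(\bar e)<\log2$. At $\tau_1$ the same strict bound follows from $q<q_c$. The branch minimizers at $\tau_P$ therefore satisfy $e_{\rm cold}<e_0<e_{\rm hot}$.

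If $I^+_{\tau_P}(e_{\rm hot})>0$, convexity and $I_0^+=0$ give
$$I^+_\tau(e_{\rm hot})\le(\tau/\tau_P)\,I^+_{\tau_P}(e_{\rm hot})\qquad(\tau<\tau_P).$$
Otherwise minimality forces $e_{\rm hot}=\bar e(\tau_P)$. Then $s_{\rm hot}$ is bounded above by $s(\bar e(\tau))$, with equality at $\tau_P$, and this bound has slope $-\beta\mathcal P>0$. In both cases the peak is reached with positive slope.

The cold side is analogous. If $I^-_{\tau_P}(e_{\rm cold})>0$, it has negative slope, being convex in $\tau$ and tending to $0$. Otherwise $e_{\rm cold}=\bar e(\tau_P)$, where $-\beta\mathcal P<0$.

**Case $q>q_c$.** At $\tau_1$ the unique minimizer is $e_0$, so at nearby times the minimizers are close to $e_0$. There
$$I_\tau(e)=\frac{(\tau-\bar\tau(e))^2}{2v}(1+o(1)),\qquad v=-\partial_z^2\Lambda(e_0,0)>0.$$
Set $\eta=\tau-\tau_1$ and $d=\bar\tau(e)-\tau_1$, and fix $q>q'>q''>q_c$. Then
$$s+qI_\tau-\log2\ge qI_\tau-q_cI_{\tau_1}\ge\frac{q'(\eta-d)^2-q''d^2}{2v}\ge-C\eta^2 .$$
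Since $s_\alpha\le\log2$, this proves (ii). ∎

**An example with $q_c<1$.** Take $s=b_1(e)$ and $R=e^2\exp\lambda$. These are the thermal functions of a paramagnet with $Q=\sigma_1^-n_2$, and they give $\tau_1=1$.

Bound $s+I_1$ from below by $\Phi=s+\Lambda(e,z)-z$, choosing $z=e(1-2e)$ for $e\ge1/4$ and $z=1/8$ for $e<1/4$. On $e<1/4$, $\Phi$ decreases. On $e>1/4$,
$$\Phi'=(1-4e)\left[\int_0^1\frac{dw}{e+2ew+(1-e)w^2}-1\right].$$
The bracket has negative derivative and vanishes at $e=1/2$. Hence $\Phi\ge\log2+c(e-\frac12)^2$. Since $\log2-s\le C(e-\frac12)^2$, we get $q_c\le C/(C+c)<1$.

### S2. Proof of Theorem 2(a,c)

**Simple spectrum.** We use the prime-length argument of Ref. [16]. Take $v_j=\mu_jn_1+(t_j\sigma_1^+\sigma_2^-+{\rm h.c.})$ with complex $t_j$. By the Jordan–Wigner transformation, the levels of leg $j$ are
$$(1+\mu_j)|A|+2\,{\rm Re}\Big(t_j\,\theta_{|A|}\sum_{k\in A}\zeta^k\Big),\qquad A\subset\mathbb Z_L,\quad\zeta=e^{2\pi i/L},$$
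where $\theta_{|A|}$ is a phase. For prime $L$, the only rational relation among the $\zeta^k$ is that their sum vanishes. The levels of $H$ are thus distinct affine functions of the parameters.

The discriminant of $H$ is therefore a nonzero polynomial in the $v_j$, even within the charge-conserving subspace. Almost every choice has simple spectrum for all large primes $L$.

It follows that $W=\bigotimes_jw_j$, where $w_j$ is the transition matrix for resetting one site of leg $j$. Its columns sum to $1$ and its rows to at most $2$, so $\|w_j\|_{\alpha\to\alpha}\le2$. Let $\sigma_{j,k}$ be the distribution on leg $j$ after $k$ resets, and let $\pi_a$ be the Poisson law of mean $a$. Then
$$p(t)=\sum_k\pi_{\tau M}(k)\bigotimes_j\sigma_{j,k}.\tag{S3}$$

**One leg.** Drop the index $j$, write $e_n=E_n/L$, and set $\sigma(x)=\sum_k\pi_{xL}(k)\sigma_k$. We claim that, uniformly in $L$ and in bounded $x$,
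$$S_\alpha(\sigma(x))/L\to b_\alpha(e^{-x})\qquad(\epsilon\to0).\tag{S4}$$

Each energy eigenvector is a translation eigenvector, so its occupation at the reset site is $e_n+O(\epsilon)$. For $z$ in a compact subset of $(0,\infty)$ and a one-site operator $Q$,
$$z^{H/2}Qz^{-H/2}=z^{N/2}Qz^{-N/2}+O(\epsilon).$$
Indeed, the $k$th order of the Dyson series has at most $C^kk!$ nonzero nested commutators, each of norm at most $(C\epsilon)^k$, and time ordering supplies $1/k!$. Applying this to $Q_a=|0\rangle\langle a|$ and $Q_a^\dagger$ gives
$$\sum_mw_{nm}z^{E_m-E_n}=(1-e_n)(1+z)+O(\epsilon),\qquad \sum_nw_{nm}z^{E_n-E_m}=1-e_m+\frac{e_m}{z}+O(\epsilon).$$

Let $u=u_0e^{-x}$ with $u_0<1$. By the first identity, $y_n=u^{E_n}(1-u)^{L-E_n}$ solves $\partial_xy=L(w-1)y$ up to a term $O(\epsilon L)y$. Comparison gives $\sigma(x)\le u_0^{-L}e^{O(\epsilon L)}y$. The ordered eigenvalues of $H$ and $N$ differ by at most $\epsilon L$, so
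$$\|\sigma(x)\|_\alpha\le u_0^{-L}e^{O(\epsilon L)}\|(u,1-u)\|_\alpha^L.$$

By the second identity, $z(x)^{E_m}$ solves the adjoint equation to the same accuracy when $z(x)=1-e^{-x}+z_0e^{-x}$. Hence $\sum_n\sigma_n(x)z_0^{E_n}=z(x)^Le^{O(\epsilon L)}$. Hölder's inequality gives
$$\|\sigma(x)\|_\alpha\ge e^{-O(\epsilon L)}\left[\frac{z(x)}{\|(1,z_0)\|_q}\right]^L.$$
Letting $u_0\to1$ and optimizing over $z_0$ proves Eq. (S4). For charge-conserving legs, replace $H$ by $N$ in these estimates, and all $O(\epsilon)$ errors vanish.

**Several legs.** The terms of Eq. (S3) are nonnegative. Those with $k>CM$ are negligible, since $\|p\|_\alpha\ge2^{-M}$. So $S_\alpha/M=\hat s(\tau)+O(M^{-1}\log M)$, where
$$\hat s(\tau)=-\frac qM\log\max_k\Big[\pi_{\tau M}(k)\prod_j\|\sigma_{j,k}\|_\alpha\Big].$$
Stirling's formula gives, for $k=O(L)$,
$$\frac1\ell\log\pi_{\tau M}(k)=\max_x\,[\log\pi_{xL}(k)-LK(x,\tau)]+O(\log L),\tag{S5}$$
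with the maximum at $(x/\ell\tau)^\nu=k/\tau M$.

Take the optimal $k$ and its associated $x$. Since $\pi_{xL}(k)\|\sigma_{j,k}\|_\alpha\le\|\sigma_j(x)\|_\alpha$, Eqs. (S4) and (S5) give
$$\hat s(\tau)\ge b_\alpha(e^{-x})+qK(x,\tau)-o(1).\tag{S6}$$

Conversely, let $x$ be optimal in Eq. (6). If $x=0$, take $k=0$. Otherwise $\phi$ is differentiable at $x$, since its only possible kink has $\phi=0$ and loses to $x=0$. Let $k_j$ maximize $\pi_{xL}(k)\|\sigma_{j,k}\|_\alpha$.

The function $L^{-1}\max_k\log[(xL)^k\|\sigma_{j,k}\|_\alpha/k!]$ is convex in $\log x$, has subgradient $k_j/L$, and converges to $\phi$. Thus $k_j/L\to x\phi'(x)$ for every $j$. Take $k=\min_jk_j$. Since $\|w_j\|_{\alpha\to\alpha}\le2$, this choice loses only a factor $e^{o(L)}$ on each leg. Equation (S5) now gives $\hat s\le\mathcal S_\alpha+o(1)$, proving (a).

**Stability.** The slope of $\hat s$ is $q(1-k/\tau M)$. It is bounded on $[\tau_P/2,T]$, so the convergence is uniform there. By Eq. (S6), along any sequence with $L\to\infty$ and $\epsilon\to0$, limit points of the associated $x$ are optimal in Eq. (6).

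For $\alpha>\nu$, the proof of (b) and compactness show that every optimal $x$ has $(x/\ell\tau)^\nu\in\{0\}\cup[1+2c,\infty)$ for some $c>0$. For small $\epsilon$ and large $L$, the ratio $k/\tau M$ therefore avoids $(\frac12,1+c)$.

The optimal $k$ is nondecreasing in $\tau$, so this ratio can decrease only continuously. It thus crosses the excluded interval exactly once, upward, near $\tau_P$. This proves (c). ∎

### S3. Proof of Theorem 3

We use two published facts.

- Without resets, the law at time $t_m\gg L^2\log L$ is within a factor $1+o(1)$ of uniform in each particle-number sector. This follows from the $O(L^2)$ logarithmic Sobolev constant and hypercontractivity [17]. We choose $t_m$ with $\gamma t_m=o(M)$.
- Symmetric exclusion preserves strongly Rayleigh measures, and these are negatively associated [18]. Independent single-site sinks also preserve this class, since they act on the generating polynomial by $z\mapsto az+1-a$ with $0<a\le1$.

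**Reduction to particle number.** Put $w_n=\binom Mn^{-1/q}$ and $Y(t)=\mathbb E\,w_{N_t}$. Equation (1) gives $\|p_t\|_\alpha\ge Y(t)/(M+1)$.

For the converse, suppress the resets during $[t-t_m,t]$. The resulting law $\tilde p$ satisfies
$$\|\tilde p\|_\alpha\le2Y(t-t_m)\le2e^{\gamma t_m}Y(t).$$
Restoring $j$ resets deletes at most $\ell j$ particles from the final configuration. Summing over the possible deleted sets,
$$\|p_t\|_\alpha\le\|\tilde p\|_\alpha\sum_j\pi_{\gamma t_m}(j)\sum_{i\le\ell j}\binom Mi=e^{o(M)}Y(t).$$
The last step holds because $j\ge\delta M$ is superexponentially unlikely for every $\delta>0$. Hence $S_\alpha=-q\log Y+o(M)$ for $t\ge t_m$.

Split $Y=Y_++Y_-$ according to $N_t\ge M/2$ or $N_t<M/2$. Since $N_t$ never increases, $Y_+$ decreases and $Y_-$ increases. Let $t_P$ be their crossing time. Then $Y(t_P)\le2Y(t)$ for all $t$.

**The crossing avoids half filling.** Let $\psi$ be a normalized function on the torus, with Dirichlet energy $\mathcal E$. Let $x$ be the reset site at which $|\psi|$ is smallest. Some site has $|\psi|\ge M^{-1/2}$, so
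$$\frac1M\le\big(|\psi_x|+\sqrt{\Omega\mathcal E}\big)^2\le\Big(\frac1{\ell\gamma}+\Omega\Big)\big(\ell\gamma\psi_x^2+\mathcal E\big).\tag{S7}$$
The mean density therefore decays at a rate of at least $\ell\gamma/[M(1+\kappa)]$.

Choose $\tau_0$ strictly between $(1+\kappa)\ell^{-1}\log2$ and $q^{-1}\log2$. At $t_0=\tau_0M/\gamma$, the no-reset event gives $Y_+\ge e^{-\tau_0M}$. At the same time the mean density is bounded below $1/2$, so Markov's inequality bounds $Y_-$ from below. Both $Y_\pm(t_0)$ exceed $2^{-M/q}e^{\delta M}$ for some $\delta>0$. By monotonicity, so does $Y_+(t_P)$.

Consequently, at least half of $Y_+(t_P)$ comes from $N\ge(\frac12+\delta')M$, for some $\delta'>0$. In this range $w_{n+1}/w_n\ge e^\lambda$ for some $\lambda>0$.

**The slope.** Keep only one of the reset sites, which can only reduce the loss $\Delta N$ over a time $\Delta$. Consider the set of sites whose contents survive this time. By time reversal, it has the law of the one-sink process started full, so it is negatively associated.

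Each survival probability is at most $a=e^{-c\gamma\Delta/M}+o(1)$. To see this, wait a time $t_m$ and then apply Eq. (S7) with one sink. Thus, from any configuration with $N\ge M/2$,
$$\mathbb E\,e^{-\lambda\Delta N}\le\exp[-(1-e^{-\lambda})(1-a)M/2].$$

The same facts give $Y_+(\Delta)\le2^Ma^{M/2}$, so $\gamma t_P=O(M)$. The crossing also cannot occur early, since $Y_+\ge e^{-\gamma t}$ while $Y_-$ requires $M/2\ell$ resets. Hence $t_P\asymp M/\gamma$. For $t\le t_P$ we conclude that
$$Y_+(t_P)\le2\,\mathbb E\big[w_{N_t}e^{-\lambda(N_t-N_{t_P})};\,N_t\ge M/2\big]\le Y_+(t)\,e^{-c\gamma(t_P-t)+o(M)} .$$
Together with $Y(t_P)\le2Y(t)$, this proves the theorem. ∎

### S4. Proof of Theorem 4

Rescale space and time to $[0,1]$, and write $\chi=u(1-u)$. Consider densities $u$ and currents $j$ with $\dot u+j'=0$, boundary value $u_*$, and $\iint u'^2/\chi<\infty$. Define
$$\xi^\pm=\frac{j\pm\tau u'}{\sqrt\chi},\qquad\mathcal J^\pm=\frac{\|\xi^\pm\|_2^2}{4\tau},$$
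with $\xi^\pm=0$ where $\chi=0$.

We use Theorem 2.1 of Ref. [19] at zero field. For any initial configurations converging weakly to a profile, the density path obeys a large deviation principle with speed $M$ and good rate function $\min_j\mathcal J^+$. The time-reversed path has action $\mathcal J^-$.

**Variational formula.** Let $F(v)$ be the relative entropy of a profile $v$ with respect to density $u_*$, and let $B(v)=\int b_1(v)$. Their sum $F+B$ is affine. With $u_0,u_1$ the initial and final profiles,
$$\mathcal J^+-\mathcal J^-=\iint ju'/\chi=F(u_1)-F(u_0).\tag{S8}$$
This is the chain rule for $u-u_*\in L^2H^1_0$ and $\dot u\in L^2H^{-1}$. It is justified by truncating $1/\chi$ and using dominated convergence.

Let $\mu$ be the product measure of density $u_*$, and let $\mathbf 1$ be the full configuration. Detailed balance gives
$$p_t(\eta)=\frac{\mu(\eta)}{\mu(\mathbf 1)}\,P_\eta(\eta_t=\mathbf 1).$$
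If $\eta\to v$, the large deviation upper bound and Eq. (S8) therefore imply
$$\limsup M^{-1}\log p_t(\eta)\le-B(v)-\min\mathcal J^+,$$
where the minimum is over paths from $1$ to $v$.

A small neighborhood of $v$ contains at most $e^{M(B(v)+\delta)}$ configurations. A finite cover of the compact set of profiles then bounds $\|p_t\|_\alpha$ from above. Equation (1) and the large deviation lower bound give the matching estimate. Thus
$$s_\alpha(\tau)=\min_{u_0=1}[q\mathcal J^++B(u_1)]=\min_{u_0=1}\big[(q-1)\mathcal J^++\mathcal J^-+(F+B)(u_1)-F(1)\big].\tag{S9}$$
Since $\chi$ is concave, the last functional is convex in $(u,j)$. By Eq. (S8), its level sets bound both $\xi^\pm$ in $L^2$. They are therefore weakly compact, and the minimum exists.

**Uniqueness.** For two minimizers, write $a=j-\tau u'$ and $\tilde a=\tilde j-\tau\tilde u'$. At their midpoint, equality must hold almost everywhere in
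$$\frac{(a+\tilde a)^2}{4\chi(\frac{u+\tilde u}2)}\le\frac{(a+\tilde a)^2}{2(\chi+\tilde\chi)}\le\frac12\Big(\frac{a^2}\chi+\frac{\tilde a^2}{\tilde\chi}\Big).$$
Where $u\ne\tilde u$, strict concavity of $\chi$ forces $a=\tilde a=0$. Where $u=\tilde u$, equality forces $a=\tilde a$.

So $w=u-\tilde u$ solves $\dot w=-\tau w''$ with zero initial and boundary values. Every sine coefficient of $w$ vanishes, and the minimizer is unique.

**Differentiability.** At fixed $(u,j)$, the $\tau$ derivative of the functional in Eq. (S9) is
$$D=-\frac{q}{4\tau^2}\langle\xi^+,\xi^-\rangle .$$
Take minimizers at times $\tau_n\to\tau$. Along a subsequence, the densities converge strongly in $L^2$ by the Aubin–Lions lemma, and the $\xi_n^\pm$ converge weakly. On $\{\chi>0\}$ the weak limits equal the fields $\xi^\pm$ of the limiting path.

Lower semicontinuity and minimality show that this path is the minimizer at $\tau$, and that $\|\xi_n^-\|_2\to\|\xi^-\|_2$. Hence $\xi_n^-\to\xi^-$ strongly. Since $\xi^-$ vanishes on $\{\chi=0\}$, it follows that $D_n\to D$.

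The increment $s_\alpha(\tau_n)-s_\alpha(\tau)$ lies between the increments of the functional evaluated on the two minimizers. Therefore $s_\alpha'=D$, and this derivative is continuous.

**Existence of a peak.** The typical profile $\bar u$ gives $s_\alpha\le B(\bar u)$. This bound tends to $0$ at early times and to $b_1(u_*)$ at late times.

Let $a_x$ be the probability that the content of site $x$ has never been reset. Negative association, as in Sec. S3, gives both
$$p_t(\eta)\le\prod_{x\notin\eta}(1-a_x)\qquad\text{and}\qquad p_t(\eta)\le\prod_{x\in\eta}[u_*+(1-u_*)a_x].$$
At $\tau=1$, the $a_x$ in the middle half of the chain are bounded away from $0$ and $1$, and they do not depend on $u_*$. The geometric mean of the two bounds gives $s_\alpha(1)\ge s_\infty(1)\ge c>0$, uniformly for small $u_*$. This exceeds $b_1(u_*)$ when $u_*$ is small. ∎
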